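\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of Burkart's theorem]{A short construction of a Jordan
curve that every rectifiable crossing meets in positive length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burkart constructed a Jordan curve that meets every rectifiable path from its
inside to its outside in a set of positive length. We give a short,
self-contained proof of this theorem. A sheared product of fat Cantor sets
meets every short path across a strip in positive length, and four explicit
maps flatten this set into a line. Repeating the flattening at smaller and
smaller scales produces the curve.
\end{abstract}

\maketitle

\section{Introduction}

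Let $H^1$ denote one-dimensional Hausdorff measure. Paths need not be
injective, and we use the same letter for a path and its trace.

\begin{theorem}[Burkart \cite{Bu}]
There is a Jordan curve $\Gamma\subset\bC$ such that
$H^1(\sigma\cap\Gamma)>0$ for every rectifiable path $\sigma$ whose endpoints
lie in different components of $\bC\setminus\Gamma$.
\end{theorem}

\subsection*{Previous work}
The theorem answers a question of Sauter \cite{Sa}. Earlier, Bishop \cite{Bi}
constructed a Jordan curve that meets every crossing line segment in an
uncountable set. Pugh and Wu \cite{PW} showed that a generic Jordan curve
cannot be crossed by a rectifiable arc at just one point. Neither result gives
positive length.

To my knowledge, Burkart's is the only previous proof of the theorem. It builds
nested polygonal tubes out of straight pieces and corners, using parity rules
at the junctions and rook placements to position the turns. It shows that their
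intersection is a Jordan curve by parametrizing the core curves case by case.
It then estimates the length that a crossing path can lose at each generation
and sums these losses.

\subsection*{What is new}
The contribution of this note is a simpler proof of the full theorem. It has
three steps.
\begin{enumerate}
\item A set $K_m$, given by a one-line formula, meets in positive length every
path of length at most $m/2$ across the unit strip.
\item A Lipschitz homeomorphism of the plane maps $K_m$ into the horizontal
axis, and moves points by at most $4$, whatever $m$ is.
\item Compositions of rescaled copies of these maps converge to a
homeomorphism. The preimage of the axis, rolled up by the exponential map,
is $\Gamma$.
\end{enumerate}
The final curve contains an entire distorted copy of each set $K_m$ that is
used. So no length is lost at later stages, and each crossing path is handled
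by one estimate at one scale. There are no tubes, case distinctions or figures.
Beyond elementary real analysis and topology, we use only that $H^1$ is
Lebesgue outer measure on $\R$, and that an $L$-Lipschitz map multiplies $H^1$
by at most $L$. Even the Jordan curve theorem is not needed.

\subsection*{Sources of ideas}
Passing a Jordan curve through a Cantor set of positive area goes back to
Osgood \cite{Os}. Lemma~\ref{flat} is an explicit substitute for the
Denjoy--Riesz theorem, that every compact totally disconnected planar set lies
on an arc; it uses the classical trick of encoding two digit sequences in one.
Totally disconnected sets appear as obstacles to short paths in \cite{HH,LS}.
Zigzags that force length, and rapidly converging compositions of
homeomorphisms, appear in \cite{PW}. The first-passage times in
Lemma~\ref{barrier} are in the spirit of F.~Riesz's rising sun lemma. No result
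from these sources is used below.

\section{The barrier}

Let $\|t\|$ be the distance from $t\in\R$ to the nearest integer, and let $|S|$
be the Lebesgue measure of $S\subset\R$.

Let $E\subset[0,\frac19]$ be the set of decimals $0.e_1e_2\ldots$ with all
digits in $\{0,1\}$. Let $A_0\subset[0,\frac13]$ be the set of those with all
digits in $\{0,1,2,3\}$. Then $A_0$ is compact and nowhere dense. Working digit
by digit, each of its points is uniquely of the form $a+2b$ with $a,b\in E$.

Fix a compact nowhere dense set $C_0$ with
\[
A_0\subset C_0\subset[0,1),\qquad \eta:=1-|C_0|<\tfrac1{10}.
\]
For instance, take the union of $A_0$ and a sufficiently fat Cantor set. Put
$A=A_0+\Z$ and $C=C_0+\Z$. For each integer $m\ge1$ define
\[
K_m=\bigl\{(x,y)\in\R^2:\ y\in C_0,\ \ x+\|my\|\in C\bigr\}.
\]
Multiplication by $10$ shifts digits, $0\in C_0$, and $A\subset C$. Hence
\begin{equation}\label{nest}
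10A\subset A\qquad\text{and}\qquad A\times\{0\}\subset K_m .
\end{equation}

The idea of the first lemma is that a path which avoids $K_m$ while climbing
through $C_0$ has to follow the zigzags $x+\|my\|=\text{const}$, and these have
length about $m$.

\begin{lemma}\label{barrier}
If a path $\sigma$ of length at most $m/2$ runs from the line $y=0$ to the line
$y=1$, then $H^1(\sigma\cap K_m)>0$.
\end{lemma}

\begin{proof}
Write $\sigma(t)=(x(t),y(t))$, parametrized by arc length from $t=0$. The
continuous function $y(t)-t/m$ starts at $0$ and ends at a value at least
$\frac12$. For $r\in[0,\frac12)$, let $\tau(r)$ be the first time at which it
equals $r$. Then $\tau$ is increasing. Put
\[
X(r)=x(\tau(r)),\qquad Y(r)=y(\tau(r))=r+\tau(r)/m\in[0,1).
\]
Let $\Delta$ denote the increment between two values $r<r'$. Since
$m\,\Delta Y=m\,\Delta r+\Delta\tau$ and $|\Delta X|\le\Delta\tau$, we have
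\[
\Delta Y\ge\Delta r,\qquad |\Delta(X\pm mY)|\ge m\,\Delta r .
\]
So $Y$, $X+mY$ and $X-mY$ are injective, and their inverses, defined on their
ranges, are Lipschitz with constants $1$, $1/m$ and $1/m$.

The values of $Y$ lie in $[0,1)$, whose part outside $C$ has measure $\eta$.
Since $|X-x(0)|\le m/2$, each of $X\pm mY$ takes its values in an interval of
length $2m$, whose part outside $C$ has measure $2m\eta$. Therefore the set $R$
of those $r$ at which all three functions take values in $C$ satisfies
\[
|R|\ge\tfrac12-\eta-2\eta-2\eta>0 .
\]
(It is measurable because the three functions are monotone.)

Modulo $1$, the number $\|mY\|$ equals $mY$ or $-mY$. Hence
$\sigma(\tau(r))\in K_m$ for all $r\in R$. The projection of $\sigma\cap K_m$
to the $y$-axis thus contains $Y(R)$, and
$H^1(\sigma\cap K_m)\ge H^1(Y(R))\ge|R|>0$.
\end{proof}

\section{Flattening the barrier}

Call a map $\R^2\to\R^2$ \emph{periodic} if it commutes with translation by
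$(1,0)$. The inverse of a Lipschitz homeomorphism is not required to be
Lipschitz.

\begin{lemma}\label{flat}
For each $m$ there is a periodic Lipschitz homeomorphism $g_m$ of $\R^2$ such
that $g_m(K_m)\subset A\times\{0\}$ and $|g_m(p)-p|\le4$ for all $p\in\R^2$.
\end{lemma}

\begin{proof}
We need two functions of one variable.

The first squeezes $C_0$ into $E$. List the components of $(0,1)\setminus C_0$
as $I_0,I_1,\dots$, with $I_0=(\max C_0,1)$. For $j\ge1$ choose distinct
numbers $w_j\in\{10^{-1},10^{-2},\dots\}$ with $w_j\le|I_j|$, and put
$w_0=1-\sum_{j\ge1}w_j>0$. Let $\rho$ equal $w_j/|I_j|$ on $I_j+\Z$ and $0$ on
$C$, and put
\[
\varphi(t)=\int_0^t\rho(s)\,ds .
\]
The function $\rho$ is bounded, is positive on a dense open set, and has
integral $1$ over each period. So $\varphi$ is an increasing Lipschitz
homeomorphism of $\R$, with $\varphi(t+1)=\varphi(t)+1$ and
$|\varphi(t)-t|\le1$. For $c\in C_0$, the value $\varphi(c)$ is the sum of
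those $w_j$ with $I_j\subset(0,c)$, and $w_0$ is not among them. Hence
\[
\varphi(C_0)\subset E,\qquad \varphi(C)\subset E+\Z .
\]

The second function reads off digits. Define $f$ on $A$ by
\[
f(n+a+2b)=b\qquad(n\in\Z,\ a,b\in E).
\]
Suppose two points of $A$ first differ in decimal place $k$, where $k=0$ stands
for the integer part $n$. Then they are at least
$10^{-k}-3\sum_{j>k}10^{-j}=\frac23\,10^{-k}$ apart, while their images differ
by at most $\sum_{j\ge k}10^{-j}=\frac{10}9\,10^{-k}$. So $f$ is Lipschitz.
Extend it affinely across the gaps of the closed set $A$. This gives a
Lipschitz function $f:\R\to[0,\frac19]$ of period $1$.

Let $g_m$ be the result of applying the following four maps in order:
\begin{align*}
(x,y)&\mapsto(x+\|my\|,\ y),\\
(x,y)&\mapsto(\varphi(x),\ \varphi(y)),\\
(x,y)&\mapsto(x+2\|y\|,\ y),\\
(x,y)&\mapsto(x,\ y-f(x)).
\end{align*}
Each is a periodic Lipschitz homeomorphism, and together they move a point by
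at most $\frac12+\sqrt2+1+\frac19<4$. The first sends a point of $K_m$ into
$C\times C_0$. The second sends it on to a point $(n+a,b)$ with $n\in\Z$ and
$a,b\in E$. The third sends this to $(n+a+2b,\,b)$, and the fourth to
$(n+a+2b,\,0)\in A\times\{0\}$.
\end{proof}

\section{Proof of the theorem}

\subsection*{The iteration}
We define periodic Lipschitz homeomorphisms $G_n$ of $\R^2$, starting from
$G_1=\mathrm{id}$ and $N_0=1$. Given $G_n$, the number
\[
d_n=\min\bigl\{|G_n(p)-G_n(q)|:\ |p|,|q|\le n,\ |p-q|\ge1/n\bigr\}
\]
is positive by compactness. Choose a power of ten $N_n>N_{n-1}$ with
$N_n>10/d_n$. Then choose an integer $m_n\ge2nN_n\Lip(G_n)$, and put
\[
G_{n+1}(p)=\frac1{N_n}\,g_{m_n}\bigl(N_nG_n(p)\bigr).
\]

\subsection*{The limit is a homeomorphism}
We have $|G_{n+1}-G_n|\le4/N_n$ by Lemma~\ref{flat}, and $N_{n+1}\ge10N_n$. So
$G_n$ converges uniformly to a continuous periodic map $G$, with
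$|G-G_n|\le5/N_n$. Moreover $G$ and all the $G_n$ move points by less than $1$.

If $p\ne q$, then for large $n$ we have $|G(p)-G(q)|\ge d_n-10/N_n>0$. So $G$
is injective. For any $q$, the sequence $G_n^{-1}(q)$ is bounded, and $G$ maps
each of its limit points to $q$. So $G$ is surjective. Being a proper
continuous bijection of $\R^2$, it is a homeomorphism. Put
\[
\Lambda=G^{-1}(\R\times\{0\}).
\]

\subsection*{The set $\Lambda$ contains every barrier}
Let
\[
B_n=\{p\in\R^2:\ N_nG_n(p)\in K_{m_n}\}.
\]
If $p\in B_n$, then $N_nG_{n+1}(p)\in A\times\{0\}$ by Lemma~\ref{flat}. Since
$N_{n+1}/N_n$ is a positive power of ten, \eqref{nest} gives
\[
N_{n+1}G_{n+1}(p)\in A\times\{0\}\subset K_{m_{n+1}} .
\]
So $G_{n+1}(p)$ lies on the axis $\R\times\{0\}$, and $p\in B_{n+1}$. By
induction $G_k(p)$ lies on the axis for all $k>n$, and hence so does $G(p)$.
Thus $B_n\subset\Lambda$.

\subsection*{Paths that cross $\Lambda$}
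Let $\gamma$ be a rectifiable path from $p$ to $q$, where $G(p)$ is below the
axis and $G(q)$ is above it. Take $n$ larger than the length of $\gamma$, and
so large that $G_n(p)$ is below the axis and $G_n(q)$ is above the line
$y=1/N_n$. The path $N_nG_n\circ\gamma$ has length at most
$nN_n\Lip(G_n)\le m_n/2$, and it has a subpath from $y=0$ to $y=1$. By
Lemma~\ref{barrier} it meets $K_{m_n}$ in a set of positive $H^1$ measure. That
set is the image of $\gamma\cap B_n$ under the Lipschitz map $N_nG_n$.
Therefore
\begin{equation}\label{line}
H^1(\gamma\cap\Lambda)\ge H^1(\gamma\cap B_n)>0 .
\end{equation}

\subsection*{Rolling up}
The covering map $P(x,y)=e^{2\pi(y+ix)}$ from $\R^2$ onto $\bC\setminus\{0\}$
is locally bi-Lipschitz. The homeomorphism $G$ is periodic and moves points a
bounded distance, so the formulas $\Phi\circ P=P\circ G$ and $\Phi(0)=0$ define
a homeomorphism $\Phi$ of $\bC$. Hence
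\[
\Gamma=P(\Lambda)=\Phi^{-1}\bigl(\{|z|=1\}\bigr)
\]
is a Jordan curve, with complementary components $\{|\Phi|<1\}$ and
$\{|\Phi|>1\}$.

Let $\sigma$ be a rectifiable path from the first component to the second. We
may assume that it avoids $0$: otherwise, start it just after its last visit to
$0$, while it is still in the first component. Then $\sigma=P\circ\gamma$ for a
rectifiable path $\gamma$, and $G\circ\gamma$ starts below the axis and ends
above it. So \eqref{line} holds. Since $P$ is locally bi-Lipschitz and
$P(\gamma\cap\Lambda)\subset\sigma\cap\Gamma$, we conclude that
$H^1(\sigma\cap\Gamma)>0$. \qed

\end{document}
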